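\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\usepackage[sf,bf,tiny]{titlesec}
\titlelabel{\thetitle. \enspace}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}

\begin{document}

\begin{frontmatter}
\title{A coupling proof of the duplication formula for multinomial kernel polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\end{frontmatter}

\section*{Abstract}
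{\small
Diaconis and Griffiths (2019) show that the reproducing kernel polynomials on the multinomial distribution are mixtures of 1-dimensional Krawtchouk polynomials, and find the exact range of parameters for which the mixing measure is non-negative. This paper gives a short proof of their theorem. One set of $N$ uniform random variables is counted in two ways, producing a multinomial vector and a binomial variable. Conditioning either count on the other cannot raise the degree of a polynomial, and this identifies the mixing measure as a conditional distribution. The proof uses no multivariate polynomial basis, no formula for the kernel polynomials and no generating function. The matching interpretation of the measure, the Poisson kernel, the Lancaster characterization and its extreme urn chains are then read off from the same coupling.
\medskip

\noindent
\emph{Keywords:} coupling; duplication formula; hypergroup property; Krawtchouk polynomials; Lancaster distributions; reproducing kernel polynomials.
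}

\section{Introduction and summary}
This section fixes notation for the Krawtchouk polynomials, describes the theorem to be proved and places the proof among earlier ones.

Let $N\geq 1$, $0<p<1$, $q=1-p$ and $b(z)=\binom{N}{z}p^zq^{N-z}$. For $0\leq n\leq N$ the Krawtchouk polynomial $Q_n(z)=Q_n(z;N,p)$ has degree $n$ and satisfies
\begin{equation}
Q_n(0)=1,\qquad \sum_{z=0}^N b(z)Q_n(z)Q_k(z)=\delta_{nk}h_n^{-1},
\label{orth}
\end{equation}
where $h_n=h_n(p)=\binom{N}{n}(p/q)^n$; see \citet{I2005}. In particular $Q_0=1$ and $Q_1(z)=1-z/(Np)$. \citet{E1969} proved that for $p\geq 1/2$ each product $Q_n(x)Q_n(y)$ is an average of the values $Q_n(z)$, with weights that do not depend on $n$. \citet{DG2012} give another proof, and \citet{BH2008} survey such \emph{hypergroup properties}.

Orthogonal polynomials on the multinomial $(N,\bp)$ distribution go back to \citet{G1971}; an account is in \citet{DG2014}. Explicit forms of their reproducing kernel polynomials $Q_n(\bx,\by)$ are due to Griffiths (see \citealp[Proposition 2.8]{KZ2009}) and to \citet{X2015}. \citet[Theorem 4]{DG2019} extend Eagleson's result to the \emph{duplication formula}
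\[
Q_n(\bx,\by)=h_n\sum_{z=0}^N\varphi_{\bx,\by}(z)Q_n(z),
\]
in which the $\varphi_{\bx,\by}$ are all probability distributions exactly when $q\leq\min_j p_j$. Their proof starts from a basis of multivariate Krawtchouk polynomials and the expansion, in that basis, of the joint law of the margins of a contingency table. This gives a transform of $Q_n(\bx,\by)$, which is combined with a transform of $Q_n(z)$ and inverted. Two further generating function calculations identify $\varphi_{\bx,\by}$ with a thinned matching distribution and the associated Markov kernel with an Ehrenfest urn.

The proof in Section \ref{s:dup} needs only (\ref{orth}), the definition of $Q_n(\bx,\by)$ and an elementary lemma on sampling without replacement, proved in Section \ref{s:poly}. The explicit formula and the transform become consequences, in Section \ref{s:poisson}. The Lancaster characterization is obtained in Section \ref{s:lancaster}. These results are all due to the authors just cited; what is offered here is a simpler proof.

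The ingredients have a history. The coupling repackages the urn and the thinned matches of \citet{DG2019}, which here come before the theorem instead of after it. That polynomial regression in both directions forces a diagonal expansion is classical \citep{B1958,S2020}, and is used for Markov chains by \citet{DKS2008} and \citet{KZ2009}. Proving a product formula by preservation of degree, followed by evaluation at one special point, is the method of \citet{CGL2011} for Jacobi polynomials; see also \citet{BZ2015}. The observation added here is that if $\bx$ is held fixed and the number of balls recoloured in the urn is made binomial, then that number and the new configuration are \emph{both} counts of independent, identically distributed trials.

\section{Polynomials on the multinomial distribution}\label{s:poly}
This section defines the kernel polynomials and proves the one lemma that is needed.

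Fix $d\geq 2$ and a probability vector $\bp=(p_1,\ldots,p_d)$ with positive entries. It is unrelated to the scalar $p$. Let ${\cal X}$ be the set of vectors $\by$ of $d$ non-negative integers with sum $|\by|=N$, and let
\[
m(\by)=\binom{N}{\by}\prod_{j=1}^d p_j^{y_j},\qquad \by\in{\cal X}.
\]
Write $y_{[r]}=y(y-1)\cdots(y-r+1)$ and $\by_{[\br]}=\prod_j (y_j)_{[r_j]}$, and let $\be_j$ be the $j$th unit vector.

Let ${\cal V}_n\subset L^2(m)$ consist of the polynomials of total degree at most $n$ which are orthogonal to all polynomials of degree less than $n$. For $\bx\in{\cal X}$ the polynomial $\prod_j\binom{y_j}{x_j}$ has degree $N$ and is the indicator of $\by=\bx$ on ${\cal X}$. Hence $L^2(m)$ is the orthogonal sum of ${\cal V}_0,\ldots,{\cal V}_N$. The \emph{reproducing kernel polynomial} of degree $n$ is
\[
Q_n(\bx,\by)=\sum_l R_l(\bx)R_l(\by),
\]
where $\{R_l\}$ is any orthonormal basis of ${\cal V}_n$. Thus $\sum_{\by}m(\by)Q_n(\bx,\by)f(\by)$ is $f(\bx)$ for $f\in{\cal V}_n$, and is $0$ for $f\in{\cal V}_k$, $k\neq n$. Since these spaces span $L^2(m)$, for fixed $\bx$, real numbers $\rho_0,\ldots,\rho_N$ and a signed measure $\mu$ on ${\cal X}$,
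\begin{equation}
\begin{split}
&\mu(\by)=m(\by)\sum_{n=0}^N\rho_nQ_n(\bx,\by)\ \text{ for all }\by\\
&\qquad\Longleftrightarrow\quad
\sum_{\by}\mu(\by)f(\by)=\rho_nf(\bx)\ \text{ for all $n$ and all }f\in{\cal V}_n.
\end{split}
\label{test}
\end{equation}

The \emph{count vector} of a sequence records how many times each value occurs in it.

\begin{lem}\label{l:degree}
Let $(\alpha_i,\beta_i)$, $i=1,\ldots,N$, be independent pairs of random variables with finitely many values, and suppose that the $\beta_i$ are identically distributed. Let $\bA$ and $\bB$ be the count vectors of $(\alpha_i)$ and $(\beta_i)$. If $f$ is a polynomial of degree at most $n$, then $\E[f(\bA)\mid\bB]$ is a polynomial of degree at most $n$ in $\bB$.
\end{lem}

\begin{proof}
Substitute $A_j=\sum_i\mathbf{1}\{\alpha_i=j\}$ and multiply out. Then $f(\bA)$ is a finite sum of terms, each a function of $(\alpha_i)_{i\in S}$ for some set $S$ with $|S|\leq n$. The pairs are independent, so the expectation of such a term given $\beta_1,\ldots,\beta_N$ is a function of $(\beta_i)_{i\in S}$ alone. It remains to average this function given $\bB=\by$. Under that condition all orderings of the $\beta_i$ are equally likely, so for values $(c_i)_{i\in S}$ with count vector $\br$,
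\begin{equation}
P\big(\beta_i=c_i\text{ for all }i\in S\mid\bB=\by\big)=\by_{[\br]}\big/N_{[|S|]}.
\label{sample}
\end{equation}
This is a polynomial of degree $|S|\leq n$ in $\by$.
\end{proof}

For identically distributed pairs the lemma is implicit in the contingency table expansions of \citet{AG1935} and \citet{G1971}. The pairs used below have common marginal laws, but their joint laws vary with $i$.

\section{The duplication formula}\label{s:dup}
This section contains the main proof and its first corollaries. Put
\[
K(\bx,\by,z)=\sum_{n=0}^NQ_n(z)Q_n(\bx,\by),\qquad
\varphi_{\bx,\by}(z)=b(z)K(\bx,\by,z).
\]

\begin{thm}[\citealp{DG2019}, Theorem 4]\label{t:dup}
\mbox{}

\noindent\emph{(a)} The inequality $K(\bx,\by,z)\geq0$ holds for all $\bx,\by\in{\cal X}$ and all $z\in\{0,\ldots,N\}$ if and only if $q\leq\min_jp_j$.

\noindent\emph{(b)} In that case $\varphi_{\bx,\by}$ is a probability distribution on $\{0,\ldots,N\}$, and
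\begin{equation}
Q_n(\bx,\by)=h_n\sum_{z=0}^N\varphi_{\bx,\by}(z)Q_n(z),\qquad 0\leq n\leq N.
\label{dup}
\end{equation}
\end{thm}

\begin{proof}
{\bf Sufficiency and (b).} Suppose $q\leq\min_jp_j$. Cut $[0,1)$ into intervals $I_1,\ldots,I_d$ of lengths $p_1,\ldots,p_d$, and inside each $I_j$ choose an interval $J_j$ of length $q$. Fix $\bx$, and a sequence of colours $a_1,\ldots,a_N$ with count vector $\bx$. With $U_1,\ldots,U_N$ independent and uniform on $[0,1)$, define
\[
\eta_i=j\ \text{ if }U_i\in I_j,\qquad \zeta_i=\mathbf{1}\{U_i\notin J_{a_i}\}.
\]
Let $\bY$ be the count vector of $(\eta_i)$ and let $Z=\sum_i\zeta_i$. The pairs $(\eta_i,\zeta_i)$ are independent, each $\eta_i$ has law $\bp$, and each $\zeta_i$ is Bernoulli$(p)$. So $\bY$ has law $m$, $Z$ has law $b$, and Lemma \ref{l:degree} applies in both directions. Moreover $Z=0$ forces $\bY=\bx$, because $J_j\subset I_j$.

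Take $f\in{\cal V}_n$. By the lemma, $g(Z)=\E[f(\bY)\mid Z]$ is a polynomial of degree at most $n$. For $k<n$,
\[
\E\big[g(Z)Q_k(Z)\big]=\E\big[f(\bY)\,\E[Q_k(Z)\mid\bY]\big]=0,
\]
since the inner expectation has degree at most $k$, again by the lemma. Hence $g$ is a multiple of $Q_n$. The multiple is $g(0)=f(\bx)$, so
\[
\E[f(\bY)\mid Z=z]=Q_n(z)f(\bx).
\]
By (\ref{test}) this says that
\begin{equation}
m(\by)K(\bx,\by,z)=P(\bY=\by\mid Z=z).
\label{key}
\end{equation}
Therefore $K\geq0$, and Bayes' rule gives
\begin{equation}
\varphi_{\bx,\by}(z)=P(Z=z\mid\bY=\by).
\label{phi}
\end{equation}
Multiplying the definition of $K$ by $b(z)Q_n(z)$ and summing over $z$ gives (\ref{dup}), by (\ref{orth}).
\medskip

\noindent
{\bf Necessity.} For any $p$, apply (\ref{test}) to the functions $1\in{\cal V}_0$ and $y_j-Np_j\in{\cal V}_1$. As $Q_1(N)=-q/p$,
\[
\sum_{\by}y_j\,m(\by)K(N\be_j,\by,N)=Np_j-\frac{q}{p}N(1-p_j)=\frac{N(p_j-q)}{p}.
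\]
If $K\geq0$ the left side is non-negative, so $q\leq p_j$ for every $j$.
\end{proof}

\begin{rmk}
At $p=1$ the constants $h_n$, $n\geq1$, are infinite and (b) has no meaning. Part (a) extends to this endpoint, because $Q_n(z;N,p)$ is continuous there by (\ref{gf}) below.
\end{rmk}

\begin{rmk}
When $d=2$ and $\bp=(s,1-s)$, the space ${\cal V}_n$ is spanned by $Q_n(y_1;N,s)$. Part (a) then states that
\[
\sum_{n=0}^Nh_n(s)Q_n(x;N,s)Q_n(y;N,s)Q_n(z;N,p)\geq0
\]
for all $x,y,z$ if and only if $q\leq\min(s,1-s)$. Taking $s=p\geq1/2$ proves the theorem of \citet{E1969}, which was not used above.
\end{rmk}

\begin{cor}[\citealp{DG2019}, Theorem 5]\label{c:match}
Let $q\leq\min_jp_j$, and let $(\xi_i)$, $(\eta_i)$ be independent sequences of $N$ independent draws from $\bp$, with count vectors $\bX$, $\bY$. Independently retain each match $\xi_i=\eta_i=j$ with probability $q/p_j$. Given $\bX=\bx$ and $\bY=\by$, the probability that $N-z$ matches are retained is $\varphi_{\bx,\by}(z)$.
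\end{cor}

\begin{proof}
Condition on $(\xi_i)=(a_i)$ and use the coupling. Given $\eta=(\eta_i)$, the $U_i$ are independent and uniform on the intervals $I_{\eta_i}$. So the $\zeta_i$ are conditionally independent, with
\begin{equation}
P(\zeta_i=0\mid\eta)=\mathbf{1}\{\eta_i=a_i\}\,q/p_{a_i}.
\label{thin}
\end{equation}
Thus $N-Z$ counts the retained matches. Now apply (\ref{phi}), which holds for every sequence $(a_i)$ with count vector $\bx$.
\end{proof}

\subsection{The Poisson kernel and an explicit formula}\label{s:poisson}
The formulae from which the original proof begins can now be recovered. Here, and not in the proof of Theorem \ref{t:dup}, we use the classical generating function \citep{I2005}
\begin{equation}
\sum_{n=0}^N\rho^nh_nQ_n(z)=(1-\rho)^z(1+\rho p/q)^{N-z}.
\label{gf}
\end{equation}
Write $\br!=\prod_jr_j!$, $\bp^{\br}=\prod_jp_j^{r_j}$ and $T(\bs)=\sum_jp_js_j$.

\begin{cor}[\citealp{DG2019}, Theorem 1]
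\mbox{}

\noindent\emph{(a)} The Poisson kernel is
\[
\sum_{n=0}^N\rho^nQ_n(\bx,\by)=\sum_{|\br|\leq N}\rho^{|\br|}(1-\rho)^{N-|\br|}
\frac{\bx_{[\br]}\by_{[\br]}}{\br!\,\bp^{\br}N_{[|\br|]}}.
\]
It is non-negative for $-q/(1-q)\leq\rho\leq1$, where $q=\min_jp_j$.

\noindent\emph{(b)} For $0\leq n\leq N$,
\[
Q_n(\bx,\by)=\sum_{|\br|\leq n}(-1)^{n-|\br|}\binom{N-|\br|}{n-|\br|}
\frac{\bx_{[\br]}\by_{[\br]}}{\br!\,\bp^{\br}N_{[|\br|]}}.
\]

\noindent\emph{(c)} If $\bX$, $\bY$ are independent with law $m$, then
\[
\E\big[\bs^{\bX}\bt^{\bY}Q_n(\bX,\bY)\big]
=\binom{N}{n}\big[T(\bs)T(\bt)\big]^{N-n}\Big[\sum_jp_js_jt_j-T(\bs)T(\bt)\Big]^n.
\]
\end{cor}

\begin{proof}
Take $q=\min_jp_j$. By (\ref{dup}), (\ref{phi}) and (\ref{gf}) the Poisson kernel is $\E[(1-\rho)^Z(1+\rho p/q)^{N-Z}\mid\bY=\by]$, which is non-negative in the stated range. The integrand equals $\prod_i\{1-\rho+\rho(1-\zeta_i)/q\}$, so (\ref{thin}) gives
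\begin{equation}
\sum_{n=0}^N\rho^nQ_n(\bx,\by)
=\E\Big[\prod_{i=1}^N\Big(1-\rho+\rho\,\frac{\mathbf{1}\{\eta_i=a_i\}}{p_{a_i}}\Big)\Bigm|\bY=\by\Big].
\label{prod}
\end{equation}
Expand the product over the sets $S$ of positions contributing an indicator. There are $\bx_{[\br]}/\br!$ sets for which $(a_i)_{i\in S}$ has count vector $\br$, so (\ref{sample}) gives (a). The coefficient of $\rho^n$ gives (b).

For (c), let the $a_i$ be independent draws from $\bp$, independent of $\eta$. Multiply (\ref{prod}) by $\bs^{\bx}\bt^{\by}$ and average. The $N$ factors are independent, so the result is $\big[(1-\rho)T(\bs)T(\bt)+\rho\sum_jp_js_jt_j\big]^N$. Take the coefficient of $\rho^n$.
\end{proof}

\section{Bivariate multinomial distributions}\label{s:lancaster}
This section finds the sequences $\rho_0=1,\rho_1,\ldots,\rho_N$ for which
\[
L(\bx,\by)=\sum_{n=0}^N\rho_nQ_n(\bx,\by)
\]
is non-negative, so that $m(\bx)m(\by)L(\bx,\by)$ is a Lancaster distribution with multinomial margins. Put $p_*=1-\min_jp_j$.

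\begin{thm}[\citealp{DG2019}, Theorem 6]\label{t:lancaster}
If $p\geq p_*$ and
\begin{equation}
\rho_n=\E\big[Q_n(W;N,p)\big],\qquad 0\leq n\leq N,
\label{rep}
\end{equation}
for a random variable $W$ on $\{0,\ldots,N\}$, then $L\geq0$. Conversely, if $L\geq0$ then (\ref{rep}) holds with $p=p_*$, for exactly one law of $W$.
\end{thm}

\begin{proof}
{\bf Sufficiency.} By Theorem \ref{t:dup}, $L(\bx,\by)=\E[K(\bx,\by,W)]\geq0$.
\medskip

\noindent
{\bf Necessity.} We evaluate at a corner, following the standard argument for a hypergroup \citep{BH2008}. Take $p=p_*$, choose $j$ with $p_j=q$, and run the coupling from $\bx=N\be_j$. Then $J_j=I_j$, so $Z=N-Y_j$. By (\ref{dup}) and (\ref{phi}),
\[
Q_n(N\be_j,\by)=h_nQ_n(N-y_j).
\]
Hence $f_n(\by)=Q_n(N-y_j)$ belongs to ${\cal V}_n$, and $f_n(N\be_j)=1$. By (\ref{test}), the non-negative measure $\mu(\by)=m(\by)L(N\be_j,\by)$ integrates $f_n$ to $\rho_n$. The case $n=0$ shows that $\mu$ is a probability distribution, and (\ref{rep}) holds with $W$ distributed as $N-y_j$ under $\mu$. The law is unique because $Q_0,\ldots,Q_N$ span the functions on $\{0,\ldots,N\}$.
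\end{proof}

\begin{rmk}
The converse is stated in \citet{DG2019} for $p\geq p_*$. This has to be read as ``for some such $p$'', since it fails for each fixed $p>p_*$. Indeed $W=N$ in (\ref{rep}) at $p_*$ gives an admissible sequence with $\rho_1=1-1/p_*$, while $Q_1(z;N,p)\geq1-1/p>\rho_1$ for all $z$.
\end{rmk}

\subsubsection*{The extreme urn chains}
By Theorem \ref{t:lancaster} the admissible sequences form a simplex, with vertices $\rho_n=Q_n(z;N,p_*)$, $z=0,\ldots,N$. The corresponding Markov chains have transition probabilities $m(\by)K(\bx,\by,z)$, and (\ref{key}) describes them with no further calculation. Regard $a_i$ as the old colour of ball $i$ and $\eta_i$ as its new colour. Given $Z=z$, the balls with $\zeta_i=1$ form a uniformly random set of size $z$, and all other balls keep their colours. For a selected ball of colour $j$ the variable $U_i$ is uniform on the complement of $J_j$. So the selected balls are recoloured independently, $j$ becoming $k$ with probability $(p_k-q\delta_{jk})/p$. This is the Ehrenfest urn of \citet{DG2019}.

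\end{document}
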